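\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{open}[thm]{Open problem}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\title{On the depth of genealogical trees of Crump--Mode--Jagers branching processes in the condensation and explosive phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the depth of nodes in preferential attachment trees with fitness, in the two phases where the associated branching process has no Malthusian parameter. In the condensation phase of the Bianconi--Barab\'asi tree, with a polynomial tail at the maximal fitness, a uniform node has depth asymptotic to $(1-\theta)^{-1}\log^*n$. Here $\log^*$ is the iterated logarithm and $1-\theta$ is the mass of the condensate. Fluctuations are Gaussian, and typical distances are twice as large. This follows from a central limit theorem for a wide class of affine fitness functions and weight distributions. For the explosive super-linear trees of Iyer and Lodewijks with multiplicative power-law weights, we find the depth of every node up to an almost surely bounded error. It is bounded in the star regime, $\log^*n$ on the critical line, and an explicit multiple of $\log\log n$ in the path regime. In the last two cases the whole infinite tree lies within a bounded distance of its infinite path.
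\end{abstract}

\tableofcontents

\section{Introduction}

When the growth of a population is driven by a few exceptionally fit individuals, how many generations separate a typical member from the founder? If each exceptional individual is a new variant, this asks how many successive variants it takes to build a population of size $n$. If the genealogical tree is read as a network, it asks how small a world that network is.

We study this question for Crump--Mode--Jagers (CMJ) branching processes, in which individuals reproduce according to independent copies of a point process. When a Malthusian parameter exists, and under standard moment conditions, the population grows exponentially \cite{Ne} and the age of a typical parent has finite mean. Depths are then of order $\log n$. For results of this kind on growing trees, see \cite{Pi,Bh,Se,Mo}. Without a Malthusian parameter this reasoning fails, and we show that the depth can grow far more slowly.

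\subsection{Recursive trees with fitness}

In a \emph{$(W,f)$-recursive tree with fitness} \cite{I,IL}, nodes $0,1,2,\dots$ carry i.i.d.\ weights $W_j$ distributed like $W$. Node $n$ chooses a parent $j<n$ with probability proportional to $f(i,W_j)$, where $i$ is the current number of children of $j$. The function
\[
m(\lambda)=\sum_{j\ge1}\E\Big[\prod_{i=0}^{j-1}\frac{f(i,W)}{f(i,W)+\lambda}\Big]
\]
separates three phases.
\begin{enumerate}
\item \emph{Non-condensation:} the equation $m(\lambda)=1$ has a solution, the Malthusian parameter.
\item \emph{Condensation:} $m$ is finite somewhere, and is smaller than $1$ wherever it is finite.
\item \emph{Extreme condensation:} $m\equiv\infty$. This includes the explosive case $\sum_i1/f(i,W)<\infty$.
\end{enumerate}

The main example of the second phase is the Bianconi--Barab\'asi tree $f(i,w)=w(i+1)$ \cite{BB}. Borgs, Chayes, Daskalakis and Roch \cite{BCDR} proved that a positive fraction of its edges can escape to nodes of nearly maximal weight, and asked for a quantitative description of this phase; see also \cite{DO,De}. For regularly varying tails, Dereich, Mailler and M\"orters \cite{DMM} found the weight and birth time of the node of largest degree, and showed that it holds a vanishing share of the edges. They point out that their time window does not capture the whole condensate.

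In the third phase, Oliveira and Spencer \cite{OS} showed that $f(i,w)=(i+1)^p$, $p>1$, produces a node of infinite degree (a \emph{star}) and a tree of finite height. Iyer and Lodewijks \cite{IL} gave general criteria for a star and for an infinite path, and showed that heavy-tailed weights can turn the first into the second. Lodewijks \cite{L} weakened their criteria for a star, and further sources of infinite paths appear in \cite{I2,GI}. Harris, Johnston and Pardo \cite{HJP} describe the population near explosion for Markov branching processes with regularly varying offspring laws.

\subsection{Overview of our contribution and structure}

As far as we know, not even the order of the typical depth was known for the Bianconi--Barab\'asi tree in the condensation phase, or for super-linear trees with an infinite path. Theorem~\ref{thm:cond} gives a central limit theorem for depths and distances in the condensation phase. Its proof describes the whole ancestral line of a typical node, including when its ancestors in the condensate were born. Theorem~\ref{thm:expl} treats the explosive phase with multiplicative weights. It turns the star/path dichotomy into a formula for the depth of every node, which also covers the critical line.

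Section~\ref{sec:results} states these results, and Section~\ref{sec:examples} gives examples. Sections~\ref{sec:proofs} and~\ref{sec:appproofs} contain the respective proofs.

\subsection{Notation and preliminaries}

Let $\cT_n$ be the tree on $\{0,\dots,n\}$, let $\cT_\infty=\bigcup_n\cT_n$, and let $d$ be the graph distance. The \emph{depth} of $n$ is $D_n=d(0,n)$. Infinite paths always start at the root. We write $U_n,U_n'$ for independent uniform elements of $\{0,\dots,n\}$, independent of the tree.

We use the usual embedding in continuous time \cite{AK,I}. Given its weight $W$, an individual waits independent times $X(i)\sim\mathrm{Exp}(f(i-1,W))$ between its $(i-1)$th and $i$th child. Labelling individuals in order of birth gives $(\cT_n)$. Node $n$ is born at time $\tau_n$, and $\tau_\infty=\lim_n\tau_n$. We set $N(t)=\#\{j:\tau_j\le t\}$, so that $N(t)=0$ for $t<0$.

The letters $c,C$ denote positive deterministic constants that may change from line to line, and $x\asymp y$ means $cy\le x\le Cy$. In almost sure statements, the constant in $O(\cdot)$ and the meaning of `large' may depend on the realisation.

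Call an increasing unbounded function $\Phi$ \emph{contracting} if, for some $\gamma\in(0,1)$ and $x_*>1$,
\begin{equation}\label{eq:contr}
0<\Phi(x)\le x^\gamma\quad\text{and}\quad\Phi(yx)\le y^\gamma\Phi(x)\qquad\text{for all }x\ge x_*,\ y\ge1.
\end{equation}
Let $\Phi^*(x)$ be the number of times $\Phi$ must be applied to $x$ to reach a value at most $x_*$. Enlarging $x_*$ changes $\Phi^*$ by $O(1)$. For $\Phi=\log$ this is the iterated logarithm $\log^*$, up to $O(1)$. The next lemma says that constant factors do not accumulate under iteration.

\begin{lemma}\label{lem:iter}
Let $\Phi$ be contracting, $B\ge1$ and $B'=B^{1/(1-\gamma)}$. Suppose that $z_0/y_0\in[1/B,B]$ and that, for all $i<I$,
\[
y_{i+1}=\Phi(y_i),\qquad z_{i+1}/\Phi(z_i)\in[1/B,B],\qquad\max(y_i,z_i)\ge B'x_*.
\]
Then $z_i/y_i\in[1/B',B']$ for all $i\le I$. In particular, $\Psi^*=\Phi^*+O(1)$ if $\Psi$ is contracting and $\Psi\asymp\Phi$ at infinity.
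\end{lemma}
\begin{proof}
If the claim holds for some $i<I$, then $y_i,z_i\ge x_*$. By \eqref{eq:contr}, $|\log(z_{i+1}/y_{i+1})|\le\log B+\gamma\log B'=\log B'$. For the last assertion, iterate both functions from the same point until the $\Phi$-iterate first falls below a large constant.
\end{proof}

\section{Statements of main results}\label{sec:results}

\subsection{Depths and distances in the condensation phase}

\begin{assumption}\label{ass:cond}
We have $f(i,w)=g(w)i+h(w)$, where $0\le g<1$, $0<h\le C$ and $g\le Ch$. With
\[
\varphi(t)=\E\big[h(W)e^{-(1-g(W))t}\big],\qquad\Lambda=-\log\varphi,\qquad\theta=\int_0^\infty\varphi(t)\,dt=\E\Big[\frac{h(W)}{1-g(W)}\Big],
\]
the following conditions hold.
\begin{enumerate}
\item $\theta<1$.
\item $\liminf_{t\to\infty}\Lambda(t)/\log t>1$ and $\limsup_{t\to\infty}t\Lambda'(t)/\Lambda(t)<1$.
\end{enumerate}
\end{assumption}

\begin{remark}
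Condition 2 is a regularity condition, which allows polynomial and stretched-exponential tails (Corollary~\ref{cor:BB}). It implies that $\Lambda$ is contracting and that $g(W)$ has essential supremum $1$; the value $1$ is only a normalisation of $f$. Then $m(\lambda)=\infty$ for $\lambda<1$ and $m(1)=\theta$, so Condition 1 says exactly that we are in the condensation phase.
\end{remark}

Define
\[
K_n=\Lambda^*(\log n),\qquad\mu=\frac1{1-\theta},\qquad\sigma^2=\frac{\theta}{(1-\theta)^2}.
\]

\begin{thm}[Condensation phase]\label{thm:cond}
Under Assumption~\ref{ass:cond}, the labels of the most recent common ancestors of $U_n$ and $U_n'$ form a tight sequence. Moreover, with $Z,Z'$ independent standard normal variables,
\[
\Big(\frac{D_{U_n}-\mu K_n}{\sigma\sqrt{K_n}},\frac{D_{U_n'}-\mu K_n}{\sigma\sqrt{K_n}}\Big)\xrightarrow{d}(Z,Z')
\qquad\text{and}\qquad
\frac{d(U_n,U_n')-2\mu K_n}{\sigma\sqrt{2K_n}}\xrightarrow{d}Z.
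\]
For every $x\in\mathbb R$, the proportion of nodes of $\cT_n$ with depth at most $\mu K_n+x\sigma\sqrt{K_n}$ converges in probability to $\P(Z\le x)$.
\end{thm}

We prove Theorem~\ref{thm:cond} in Section~\ref{sec:condproof}.

\begin{remark}
The height of $\cT_n$ is still at least of order $\log n$. Indeed, always moving to the first child with $h(W)\ge c$ gains a generation in bounded mean time, and $\tau_n\sim\log n$ by Lemma~\ref{lem:env}. So the theorem describes typical nodes only.
\end{remark}

\subsection{Depths and the shape of the tree in the explosive phase}

\begin{assumption}\label{ass:expl}
We have $W\ge1$ and, for some $p,\alpha>1$,
\[
f(i,w)\asymp w(i+1)^p\quad(i\ge0,\ w\ge1),\qquad\P(W>x)\asymp x^{-(\alpha-1)}\quad(x\ge1).
\]
\end{assumption}

Set $\kappa=(p-1)(\alpha-1)$. For $f(i,w)=w(i+1)^p$, \cite[Theorem 3.16]{IL} gives a star when $\kappa>1$ and an infinite path when $\kappa<1$.

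\begin{thm}[Explosive phase]\label{thm:expl}
Suppose that Assumption~\ref{ass:expl} holds. If $\kappa>1$, then $\sup_nD_n<\infty$ almost surely. If $\kappa\le1$, then almost surely the following hold.
\begin{enumerate}
\item The tree $\cT_\infty$ is locally finite and has a unique infinite path. All nodes lie within a bounded distance of this path.
\item As $n\to\infty$,
\[
D_n=\begin{cases}\dfrac{\log\log n}{|\log(1-\kappa)|}+O(1)&\text{if }\kappa<1,\\[3mm]\log^*n+O(1)&\text{if }\kappa=1.\end{cases}
\]
The same formula therefore holds for the height of $\cT_n$.
\item The distances $d(m,n)$ are bounded over all pairs with $\sqrt n\le m\le n$.
\end{enumerate}
\end{thm}

We prove Theorem~\ref{thm:expl} in Section~\ref{sec:explproof}.

\begin{remark}
The scale $\log^*n$ occurs in both phases, but the shapes differ. In Theorem~\ref{thm:cond} two typical ancestral lines separate near the root. In Theorem~\ref{thm:expl} they coincide except for boundedly many generations.
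\end{remark}

\subsection{Proof techniques and relation to existing literature}

For Theorem~\ref{thm:cond} we use Kendall's representation \cite{Ke} of a linear birth process as a mixed Poisson process. It makes the parents of different nodes conditionally independent, as the P\'olya urn representation does without multiplicative fitness \cite{BBCS,Se}. The ancestral line is then a Markov chain in a random environment. From a node born at time $t$, it makes a short step with probability about $\theta$. Otherwise it jumps into the condensate, to a node born at a time $t'$ with $\Lambda(t')\asymp\Lambda(\Lambda(t))$. For polynomial tails this agrees with the birth time of order $\log t$ that \cite{DMM} found for the largest hub. The chain then starts afresh, so the line consists of about $K_n$ blocks of geometric length. The main work is to obtain almost sure error bounds that are summable over all blocks. Lemma~\ref{lem:subexp} is a renewal estimate of a kind familiar from subexponential theory \cite{CNW}.

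For Theorem~\ref{thm:expl} we compare the label of a node with the time that remains until explosion. We use the uniqueness theorem of \cite{IL}. The idea of counting individuals born before any of their ancestors explodes comes from \cite{OS,IL}.

\section{Examples of applications and an open problem}\label{sec:examples}

\subsection{The Bianconi--Barab\'asi tree}

\begin{cor}\label{cor:BB}
Let $f(i,w)=w(i+1)$, where $W\in(0,1)$ and $\theta=\E[W/(1-W)]<1$. Theorem~\ref{thm:cond} holds with $K_n$ replaced by
\begin{enumerate}
\item $\log^*n$, if $\P(W>1-\eps)=\eps^{\nu+o(1)}$ as $\eps\downarrow0$, with $\nu>1$;
\item $\log\log\log n/\log(1+1/\nu)$, if $-\log\P(W>1-\eps)\sim c\,\eps^{-\nu}$ as $\eps\downarrow0$, with $\nu>0$.
\end{enumerate}
\end{cor}

For example, the density $\nu(1-w)^{\nu-1}$ gives $\theta=1/(\nu-1)$. Condensation occurs when $\nu>2$, and the typical depth is then $\frac{\nu-1}{\nu-2}\log^*n$ to first order.

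\subsection{Super-linear preferential attachment with additive weights}

A second phase diagram in \cite{IL} concerns $f(i,w)=(i+1)^p+w$, where an infinite path appears when $p(\alpha-1)<1$. Here the tree is much deeper than with multiplicative weights.

\begin{prop}\label{prop:add}
Let $f(i,w)=(i+1)^p+w$ with $p>1$. Suppose that $W\ge1$ and $\P(W>x)\ge cx^{-(\alpha-1)}$ for $x\ge1$, where $0<p(\alpha-1)<1$. Then $(D_n-\log n)/\sqrt{\log n}\xrightarrow{d}Z$.
\end{prop}

The table collects the first-order results.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Fitness}&\textbf{Weights}&\textbf{Depth}\\\hline
$w(i+1)$&$\theta<1$, polynomial tail&$\mu\log^*n$\\
$w(i+1)$&$\theta<1$, stretched-exponential tail&$\mu\log\log\log n/\log(1+1/\nu)$\\\hline
$w(i+1)^p$&power law, $\kappa>1$&$O(1)$\\
$w(i+1)^p$&power law, $\kappa=1$&$\log^*n$\\
$w(i+1)^p$&power law, $\kappa<1$&$\log\log n/|\log(1-\kappa)|$\\\hline
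$(i+1)^p+w$&power law, $p(\alpha-1)<1$&$\log n$\\\hline
\end{tabular}
\end{center}

\subsection{Open problem}

Two natural cases of the Bianconi--Barab\'asi tree fall outside our assumptions.

\begin{open}
Determine the typical depth for $f(i,w)=w(i+1)$ when $W$ is unbounded, and when $W\in(0,1)$ with $\theta=1$ and $\E[(1-W)^{-2}]=\infty$.
\end{open}

\section{Proofs of main results}\label{sec:proofs}

\subsection{The condensation phase}\label{sec:condproof}

Assumption~\ref{ass:cond} is in force throughout this subsection. The function $\varphi$ is decreasing and log-convex, with $\varphi(0)\le\theta<1$. So $\Lambda$ is positive, increasing and concave. In particular $\Lambda(yx)\le y\Lambda(x)$ for $y\ge1$, and $\Lambda'(x)\le\Lambda(x)/x$. Fix $\gamma$ and $x_*$ such that $\Lambda$ satisfies \eqref{eq:contr} and $\Lambda(x)\ge\log x$ for $x\ge x_*$.

The total birth rate is at most $CN(t)$. Hence $N$ is dominated by a Yule process, and $N(t)$ has finite moments.

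\subsubsection{The ancestral line as a Markov chain}

A birth process with rates $gi+h$ is a Poisson process with random intensity $Ye^{gt}$, where $Y$ has the Gamma distribution with shape $h/g$ and scale $g$ (and $Y=h$ if $g=0$). Indeed, given the points of the latter process in $[0,t]$, say $i$ of them, the conditional mean of $Ye^{gt}$ is $gi+h$. Note that $\E[Y\mid W]=h(W)$ and $\E[Y^2]\le C$.

Give node $j$ the mark $(Y_j,\eps_j)$ at birth, where $\eps_j=1-g(W_j)$. The marks are i.i.d. Let $(\mathcal F_t)$ be the resulting filtration. Births occur at rate $e^tr(t)$, and a node born at time $t$ has parent $j$ with probability $\pi_t(j)$, where
\[
r(t)=\sum_{j:\tau_j<t}Y_je^{-\tau_j-\eps_j(t-\tau_j)},\qquad\pi_t(j)=\frac{Y_je^{-\tau_j-\eps_j(t-\tau_j)}}{r(t)}\mathbf 1_{\{\tau_j<t\}}.
\]
The rate does not depend on the edges. We may therefore generate the \emph{environment} $\cG=\sigma(\tau_j,Y_j,\eps_j:j\ge0)$ first, and then choose the parent of each $n$ independently with law $\pi_{\tau_n}$. Given $\cG$, the ancestral line of $n$ is a decreasing Markov chain that reaches $0$ after $D_n$ steps.

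For $t\ge m$, let $r_m(t)$ be the sum defining $r(t)$, taken over $\tau_j\le m$ instead. It is decreasing and log-convex in $t$.

The mean $u(t)=\E[r(t)]$ is locally integrable and solves $u=\varphi+\varphi*u$. Hence $u=\sum_{i\ge1}\varphi^{*i}$ is bounded, and
\begin{equation}\label{eq:mean}
1+\int_0^\infty u(s)\,ds=\mu,\qquad\E[N(t)]=1+\int_0^te^su(s)\,ds\le\mu e^t,\qquad\int_0^\infty e^{-t}\E[N(t)]\,dt=\mu.
\end{equation}

\begin{lemma}\label{lem:subexp}
There is $\beta\in(0,1)$ such that, with $\psi(s)=(1+s)^{-1-\beta}e^{-\beta\Lambda(s)}$,
\[
\varphi(s)\varphi(t-s)\le C\varphi(t)\psi(s)\qquad\text{for }0\le s\le t/2.
\]
Moreover, $\varphi\le C\psi$ and $u\le C\varphi$.
\end{lemma}
\begin{proof}
The function $V(s)=\Lambda(s)+\Lambda(t-s)-\Lambda(t)$ is concave and symmetric about $t/2$. It is therefore non-decreasing on $[0,t/2]$, and $V(0)>0$. Choose $\eta\in(0,1)$ with $(1-2\eta^{1-\gamma})\liminf\Lambda(x)/\log x>1$. For $x_*/\eta\le s\le t/2$,
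\[
\Lambda(t)-\Lambda(t-\eta s)\le\eta s\Lambda'(s)\le\eta\Lambda(s)\le\eta^{1-\gamma}\Lambda(\eta s).
\]
Consequently,
\[
V(s)\ge V(\eta s)\ge(1-\eta^{1-\gamma})\Lambda(\eta s)\ge(1-2\eta^{1-\gamma})\Lambda(\eta s)+\eta\Lambda(s).
\]
This gives $e^{-V}\le C\psi$ for small $\beta$, which is the first claim. The second follows since $\varphi(t)\le\varphi(t-s)$.

Let $M(t)=\sup_{s\le t}u(s)/\varphi(s)<\infty$. Splitting $\int_0^t\varphi(s)u(t-s)\,ds$ at $L$ and $t-L$ gives
\[
u(t)\le\varphi(t)+\theta M(t)\varphi(t-L)+CM(t)\varphi(t)\int_L^\infty\psi(s)\,ds+\mu\varphi(t-L).
\]
Fix $L$ large. Since $\Lambda'\to0$, we have $\varphi(t-L)/\varphi(t)\to1$. Thus $u(t)/\varphi(t)\le C+\frac{1+\theta}2M(t)$ for large $t$, and $M$ is bounded.
\end{proof}

For integers $m\ge1$ and $t\ge m$, define $\Delta_m$ by
\begin{equation}\label{eq:ren}
r(t)=r_m(t)+\int_m^tr(s)\varphi(t-s)\,ds+\Delta_m(t).
\end{equation}
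Let $F_\eps$ be the distribution function of $\eps_0$.

\begin{lemma}\label{lem:env}
Almost surely, the following hold.
\begin{enumerate}
\item[(a)] For all large $m$, we have $|\Delta_m(t)|\le e^{-m/4}$ whenever $m\le t\le e^{m/8}$.
\item[(b)] Both $\sum_jY_je^{-\tau_j}$ and $\int_0^\infty(r(s)/\varphi(s))(1+s)^{-1-\beta}\,ds$ are finite.
\item[(c)] $r(t)=e^{o(t)}$ and $N(t)=e^{t+o(t)}$. In particular, $\tau_n\sim\log n$.
\item[(d)] $\inf_j(j+1)^2F_\eps(\eps_j)>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Fubini's theorem, $\Delta_m(t)=A(t)-\int_m^t\tilde A(v)\,dv$, where
\begin{align*}
A(t)&=\sum_{m<\tau_j<t}Y_je^{-\tau_j}-\varphi(0)\int_m^tr(s)\,ds,\\
\tilde A(v)&=\sum_{m<\tau_j<v}Y_j\eps_je^{-\tau_j-\eps_j(v-\tau_j)}+\int_m^vr(s)\varphi'(v-s)\,ds.
\end{align*}
Both are compensated sums over births, with terms at most $Y_je^{-\tau_j}$. So their second moments are at most $\E[Y^2]\int_m^\infty e^{-2s}e^su(s)\,ds\le Ce^{-m}$. Doob's inequality for $A$ now gives $\E[\sup_{t\le e^{m/8}}|\Delta_m(t)|]\le Ce^{-3m/8}$. Apply Markov's inequality and the Borel--Cantelli lemma.

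(b) The sum has mean $\varphi(0)\mu$. The integral has finite mean by Lemma~\ref{lem:subexp}.

(c) By (b), $r$ is bounded. Since $\inf_j\eps_j=0$, single terms of the sum give $\liminf t^{-1}\log r(t)\ge0$. Finally, $N-1$ is a standard Poisson process run with the clock $\int_0^te^sr(s)\,ds$, so $N(t)$ is asymptotic to this integral.

(d) Use $\P(F_\eps(\eps_j)\le y)\le y$ and the Borel--Cantelli lemma.
\end{proof}

The following proposition is the key step.

\begin{prop}\label{prop:step}
There is a deterministic $B\ge1$ such that almost surely, as $t\to\infty$,
\begin{align}
\pi_t\{j:\tau_j\ge t-2\sqrt t\}&\ge\theta-O(1/\log t),\label{eq:near}\\
\pi_t\{j:1/B\le\Lambda(\tau_j)/\Lambda(\Lambda(t))\le B\}&\ge1-\theta-O(1/\log t).\label{eq:far}
\end{align}
Also, for each fixed $M>0$, almost surely $\liminf r_s(s+M)/r_s(s)\ge1-\theta$ as $s\to\infty$ along the integers.
\end{prop}
\begin{proof}
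Fix an environment satisfying Lemma~\ref{lem:env}, and let $t$ be large. Write $\lambda=\Lambda(t)$ and $\lambda_2=\Lambda(\lambda)$, so that
\[
\log t\le\lambda\le t^\gamma,\qquad\log\log t\le\lambda_2\le\lambda^\gamma.
\]
Fix $\delta\in(0,1/4)$ with $5\delta^{1-\gamma}\le\beta$.

\emph{Step 1: a lower bound on the rate.} Let $m_0=\lceil8\lambda\rceil$, so that $t\le e^{m_0/8}$. Subtracting \eqref{eq:ren} for $m_0$ and $m_0+1$ gives
\[
r_{m_0+1}(t)\ge\varphi(t)\int_{m_0}^{m_0+1}r(s)\,ds-2e^{-2\lambda}\ge\frac12\varphi(t)\int_{m_0}^{m_0+1}r(s)\,ds,
\]
because $\varphi(t)=e^{-\lambda}$ and the integral is $e^{o(\lambda)}$. In particular, $r(t)\ge e^{-2\Lambda(t)}$ for all large $t$. Insert this bound into the integral. Since $\Lambda(m_0+1)\le9\lambda_2$, we obtain
\begin{equation}\label{eq:lower}
r_{m_0+1}(t)\ge\varphi(t)e^{-19\lambda_2}.
\end{equation}

\emph{Step 2: old nodes supply a fraction $1-\theta$ of the rate.} Let $m_1$ be the least integer with $\Lambda(m_1)\ge21\lambda_2/\beta$. Then $m_1>m_0+1$ and $\Lambda(m_1)\le22\lambda_2/\beta$. Also $m_1=o(t)$, since $\Lambda(\eta t)\ge\eta\lambda$ for each $\eta\in(0,1)$ and $\lambda_2=o(\lambda)$. Put $q=r_{m_1}$. We claim that, uniformly in $v\in[t/2,t]$,
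\begin{equation}\label{eq:claim}
r(v)=\mu q(v)\big(1+O(1/\log t)\big).
\end{equation}
By \eqref{eq:lower} at time $v$, we have
\begin{equation}\label{eq:qlower}
q(v)\ge\varphi(v)e^{-19\lambda_2}\ge e^{-3\lambda/2}.
\end{equation}
Solving the renewal equation \eqref{eq:ren} on $[m_1,t]$ gives
\begin{equation}\label{eq:solved}
r(v)=q(v)+\int_0^{v-m_1}q(v-s)u(s)\,ds+O(e^{-2\lambda}),
\end{equation}
and the last term is $O(q(v)t^{-1/2})$. We split the integral at $\delta t$.

Since $q$ is decreasing and log-convex, and $q(m_1)=O(1)$, \eqref{eq:qlower} implies
\begin{equation}\label{eq:slow}
1\le\frac{q(v-s)}{q(v)}\le\Big(\frac{q(m_1)}{q(v)}\Big)^{s/(v-m_1)}\le e^{5s\lambda/t}\qquad(0\le s\le v-m_1).
\end{equation}
For $s\le t^{(1-\gamma)/2}$, the right-hand side is $1+O(t^{-(1-\gamma)/2})$. For $t^{(1-\gamma)/2}\le s\le\delta t$, \eqref{eq:contr} gives
\[
5s\lambda/t\le5(s/t)^{1-\gamma}\Lambda(s)\le\beta\Lambda(s),
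\]
so $u(s)e^{5s\lambda/t}\le Cs^{-1-\beta}$ by Lemma~\ref{lem:subexp}. The integral over $[0,\delta t]$ is therefore $q(v)(\mu-1+O(t^{-c}))$.

In the remaining integral substitute $x=v-s\in[m_1,v-\delta t]$. Here $q(x)\le r(x)$ and $\min(x,v-x)\ge\max(m_1,\delta x)$. By Lemmas~\ref{lem:subexp} and~\ref{lem:env}(b), this integral is at most
\[
C\int_{m_1}^{v-\delta t}\frac{r(x)}{\varphi(x)}\varphi(x)\varphi(v-x)\,dx
\le C\varphi(v)e^{-\beta\Lambda(m_1)}\int_0^\infty\frac{r(x)\,dx}{\varphi(x)(1+x)^{1+\beta}}
=O\big(\varphi(v)e^{-21\lambda_2}\big).
\]
By \eqref{eq:qlower} this is $O(q(v)/\log t)$, which proves \eqref{eq:claim}.

\emph{Step 3: short steps.} By \eqref{eq:claim} and the monotonicity of $q$, we have $r(v)\ge(1-O(1/\log t))r(t)$ for $v\in[t/2,t]$. With $m_2=\lfloor t-\sqrt t\rfloor$, equation \eqref{eq:ren} then gives
\[
r(t)-r_{m_2}(t)\ge\big(1-O(1/\log t)\big)r(t)\int_0^{\sqrt t}\varphi(s)\,ds-e^{-m_2/4}.
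\]
Since $\int_{\sqrt t}^\infty\varphi=O(t^{-\beta/2})$ and $r(t)=e^{o(t)}$, this proves \eqref{eq:near}.

\emph{Step 4: long steps.} By \eqref{eq:claim}, $\pi_t\{j:\tau_j\le m_1\}=1-\theta+O(1/\log t)$. We show that nodes with $\tau_j\le\delta\lambda/2$ are negligible. Put $x=3\lambda/t$. If $1-g\le x$, then $h\ge g/C\ge c$. Hence $\varphi(\delta t)\ge cF_\eps(x)e^{-3\delta\lambda}$. As $\Lambda(\delta t)\ge\delta^\gamma\lambda\ge5\delta\lambda$, it follows that $F_\eps(x)\le Ce^{-2\delta\lambda}$.

On the other hand, Lemma~\ref{lem:env}(c) and (d) give $F_\eps(\eps_j)\ge e^{-3\delta\lambda/2}$ whenever $\tau_j\le\delta\lambda/2$. All these nodes therefore have $\eps_j>x$. By Lemma~\ref{lem:env}(b), their total contribution to $r(t)$ is $O(e^{-2\lambda})=O(r(t)t^{-1/2})$. For $\delta\lambda/2<\tau_j\le m_1$ we have $\delta\lambda_2/2\le\Lambda(\tau_j)\le22\lambda_2/\beta$. This proves \eqref{eq:far}.

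Finally, take $t=s+M$. By \eqref{eq:slow} and \eqref{eq:claim},
\[
r_s(t)\ge q(t)\sim q(s)\sim(1-\theta)r(s)=(1-\theta)r_s(s).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:quenched}
Almost surely, the conditional law of $(D_n-\mu K_n)/(\sigma\sqrt{K_n})$ given $\cG$ converges to the standard normal law.
\end{prop}
\begin{proof}
Fix the environment, and start the chain at a node born at a large time $t$. Call a step \emph{short} if it lands in the set in \eqref{eq:near}, and \emph{long} if it lands in the set in \eqref{eq:far}, both taken at the birth time of the current node. These sets are disjoint at large times.

While birth times stay in $[t/2,t]$, couple each step with a fresh coin that shows heads with probability $\theta$. By Proposition~\ref{prop:step}, we can arrange that heads gives a short step and tails a long step, except with probability $O(1/\log t)$ per step. Let $G$ count the tosses up to and including the first tail. It is geometric, with mean $\mu$ and variance $\sigma^2$. If $G\le\sqrt t/4$, the short steps do not leave $[t/2,t]$. So, except with probability $O(1/\log t)$, after $G$ steps the chain is at a node born at a time $t'$ with
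\[
1/(2B)\le\Lambda(t')/\Lambda(\Lambda(t))\le B.
\]
We call this a successful block.

Start from $t_0=\tau_n$ and run successive blocks, with i.i.d.\ lengths $G_1,G_2,\dots$, ending at birth times $t_1,t_2,\dots$. Set $y_0=\Lambda(\log n)$ and $y_{i+1}=\Lambda(y_i)$. For a large constant $L$, let $I$ be the first index with $y_I\le L$. Then $I-K_n$ is bounded in $n$.

Since $\tau_n\sim\log n$, Lemma~\ref{lem:iter} shows that $\Lambda(t_i)\asymp y_i$ for $i\le I$ as long as all blocks succeed, with constants independent of $L$. For $i<I$ we then have $t_i\ge cy_i$, and $\log y_i\ge\gamma^{-(I-1-i)}\log L$. The probability that one of the first $I$ blocks fails is thus at most
\[
\sum_{i<I}O(1/\log y_i)=O(1/\log L).
\]
If none fails, then $\Lambda(t_I)\le CL$, so the number of remaining steps is bounded in $n$. On this event $D_n-(G_1+\dots+G_I)$ is bounded in $n$. Apply the central limit theorem as $n\to\infty$, and then let $L\to\infty$.
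\end{proof}

\subsubsection{Two ancestral lines meet near the root}

\begin{lemma}\label{lem:growth}
There is $C_1$ such that, for all $\ell,z\ge0$ and $y>0$,
\[
\P(N(z)\ge y)\le\P\big(N(z-\ell)\ge ye^{-\ell}/C_1\big)+C(\ell)e^z/y^2,
\]
where $C(\ell)$ does not depend on $y$ or $z$.
\end{lemma}
\begin{proof}
For $z<\ell$, use $\E[N(\ell)^2]<\infty$. Otherwise condition on the tree and its weights at time $z-\ell$, without revealing the variables $Y_j$. The later births of a node with $k$ children are a superposition of $k+1$ independent birth processes: $k$ with rates $gi+g$, and one with rates $gi+h$. Each has mean intensity at most $Ce^x$ after time $x$.

There are fewer than $2N(z-\ell)$ such processes in total. By \eqref{eq:mean}, the mean number of descendants that each produces in time $\ell$ is at most $\int_0^\ell Ce^x\E[N(\ell-x)]\,dx\le Ce^\ell$. The variance is at most $C(\ell)$, by comparison with a Yule process. So $N(z)$ has conditional mean at most $\frac12C_1e^\ell N(z-\ell)$ and conditional variance at most $C(\ell)N(z-\ell)$. Apply Chebyshev's inequality on $\{N(z-\ell)<ye^{-\ell}/C_1\}$, and take expectations.
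\end{proof}

\begin{prop}\label{prop:mrca}
The labels $V_n$ of the most recent common ancestors of $U_n$ and $U_n'$ are tight.
\end{prop}
\begin{proof}
Fix $\eta\in(0,1)$, and let $M$ be a large even integer depending on $\eta$. Put $c_0=(1-\theta)/2$. By Proposition~\ref{prop:step}, there is an integer $s$ such that $r_s(s+M)\ge c_0r_s(s)$ with probability at least $1-\eta$. Condition on $\mathcal F_s$ and assume this inequality. By log-convexity and monotonicity,
\begin{equation}\label{eq:flat}
r_s(x+\ell)\ge c_0r_s(x)\qquad\text{for }x\ge s,\ 0\le\ell\le M.
\end{equation}

The children born after time $s$ to nodes born by time $s$ form a Poisson process with intensity $e^xr_s(x)$. Each founds an independent copy of the process, which we call a \emph{clan}. The number of clans of size at least $y$ at time $t$ is Poisson with mean
\[
\Pi_t(y)=\int_s^te^xr_s(x)\P(N(t-x)\ge y)\,dx.
\]
Set $y_\ell=\eta ne^{-\ell}/C_1$. Lemma~\ref{lem:growth}, the substitution $x\mapsto x+\ell$ and \eqref{eq:flat} give, for $\ell=0,\dots,M$,
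\begin{equation}\label{eq:scale}
\Pi_t(\eta n)\le c_0^{-1}e^{-\ell}\Pi_t(y_\ell)+O(te^t/n^2).
\end{equation}

The function $t\mapsto\Pi_t(\eta n)$ is continuous and vanishes at $s$. Its value at $\frac32\log n$ tends to infinity, since $e^xr_s(x)\ge Y_0$ and $\P(N(\frac54\log n)\ge n)\to1$. For large $n$ we can therefore choose an $\mathcal F_s$-measurable $t\le\frac32\log n$ with $\Pi_t(\eta n)=\eta$. By \eqref{eq:scale}, $\Pi_t(y_\ell)\ge c_0\eta e^\ell/2$ for all $\ell\le M$, once $n$ is large.

Let $\xi_\ell$ count the clans of size at least $y_\ell$ at time $t$. By Chebyshev's inequality, $\xi_\ell\ge c_0\eta e^\ell/4$ for all $M/2\le\ell\le M$, except with probability $Ce^{-M/2}/\eta\le\eta$. In that case
\[
N(t)\ge\sum_{\ell=M/2}^M(y_\ell-y_{\ell+1})\xi_\ell\ge cM\eta^2n\ge n+1,
\]
provided $M$ was chosen large enough, and so $\tau_n\le t$.

Except with probability $\eta$, no clan has size at least $\eta n$ at time $t$. On both events, every clan has fewer than $\eta n$ members in $\cT_n$, so $U_n$ and $U_n'$ share a clan with probability at most $\eta$. They do share a clan if $\tau_{V_n}>s$. Hence $\limsup_n\P(V_n\ge N(s))\le4\eta$, and $N(s)$ is finite.
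\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:cond}}

\begin{proof}
Given $\cG$, run two independent copies of the chain from $U_n$ and $U_n'$. For large $n$ we have $K_n-1\le K_m\le K_n$ whenever $\sqrt n\le m\le n$. By Proposition~\ref{prop:quenched}, the lengths of the two chains therefore satisfy the stated joint limit theorem.

The true pair of ancestral lines is obtained, in law, by making the second chain follow the first from their largest common node onwards. That node is $V_n$, and the change alters the second length by at most $V_n$. Also $|d(U_n,U_n')-D_{U_n}-D_{U_n'}|\le2V_n$. Since $K_n\to\infty$, Proposition~\ref{prop:mrca} gives both limits.

By the joint limit, the proportion in the last assertion has first and second moments converging to $\P(Z\le x)$ and $\P(Z\le x)^2$. It therefore converges in probability.
\end{proof}

\subsection{The explosive phase}\label{sec:explproof}

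Assumption~\ref{ass:expl} is now in force. Put $a=\alpha-1$, $b=p-1$ and $\zeta=\min(a,1)/2$, so that $\kappa=ab$. For the root, whose weight we call $W$, define
\[
\cP_i=\sum_{l\le i}X(l),\qquad\cP=\sum_{l\ge1}X(l),\qquad\rho_i=\cP-\cP_i.
\]
Write $S=\tau_\infty$. Let $S^i$ be the explosion time of the process founded by the $i$th child of the root, measured from that child's birth. The $S^i$ are i.i.d.\ copies of $S$, independent of $W$ and $(X(l))$.

Similarly, let $S_j$ be the explosion time of the process founded by node $j$, run regardless of explosions elsewhere. Let $T_j=\tau_\infty-\tau_j$. Then $T_j\le S_j$, with equality if $j$ has infinitely many descendants in $\cT_\infty$.

Whether a given individual is the $j$th to be born is decided by the waiting times of those born before it. This has two consequences. First, the pairs (weight, sequence of waiting times) of nodes $0,1,2,\dots$ are i.i.d. Second, the process founded by $j$ is a copy of the whole process, independent of the birth times of all individuals that do not descend from $j$.

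\subsubsection{Preliminary estimates}

We can write $X(l)=E_l/f(l-1,W)\asymp E_l/(Wl^p)$, with i.i.d.\ standard exponentials $E_l$. Thus $\E[\cP\mid W]\le C/W$ and, for real $A>0$ and integers $i,m\ge1$,
\begin{equation}\label{eq:basic}
\E[\rho_i^A\mid W]\le C_A(Wi^b)^{-A},\qquad\P(\cP_m\le t\mid W)\le C_m\min(1,Wt)^m.
\end{equation}
The first bound follows from the inequalities of Minkowski and Jensen, and the second from $\cP_m\ge\max_{l\le m}X(l)$. Moreover, $\rho_i\ge c(E_{i+1}+\dots+E_{2i})/(Wi^p)$ and $\P(E_1+\dots+E_i\le xi)\le(ex)^i$. Summing over $i$ gives
\begin{equation}\label{eq:rholower}
\P\big(\rho_i\le x/(Wi^b)\text{ for some }i\ge1\ \big|\ W\big)\le Cx.
\end{equation}
We also use that $\E[\min(1,Wt)]\le t^\zeta\E[W^\zeta]\le Ct^\zeta$.

\begin{lemma}\label{lem:small}
For all $t,\delta\in(0,1]$, $A\ge0$ and $i\ge1$,
\begin{gather}
\E\big[\mathbf 1_{\{\cP_i\le t\}}\min(t,\rho_i)^A\big]\le C_At^{A+\zeta}i^{-bA},\label{eq:key}\\
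ct^a\le\P(\cP<t)\le\P(S\le t)\le Ct^a,\label{eq:F}\\
\P(S\le t,\ Wt\le\delta)\le C(\delta+t^\zeta)t^a.\label{eq:strong}
\end{gather}
\end{lemma}
\begin{proof}
Given $W$, the variables $\cP_i$ and $\rho_i$ are independent. The conditional expectation in \eqref{eq:key} is thus at most
\[
t^A\,\P(\cP_i\le t\mid W)\min\big(1,C_A(Wt)^{-A}i^{-bA}\big)\le C_At^Ai^{-bA}\min(1,Wt).
\]
Here we used \eqref{eq:basic} with $m=1$ if $i\le A+1$, and with $m=\lceil A+1\rceil$ otherwise. This proves \eqref{eq:key}.

The lower bound in \eqref{eq:F} follows from Markov's inequality on $\{W>C/t\}$. For the upper bound, note that if $S\le t$ and $\cP>2t$, then some $i$ has $\cP_i\le t$, $\rho_i>t$ and $S^i\le t$. By \eqref{eq:key} with $A=2/b$,
\[
\P(S\le t,\ \cP>2t)\le\P(S\le t)\sum_i\P(\cP_i\le t,\ \rho_i>t)\le Ct^\zeta\,\P(S\le t).
\]
By \eqref{eq:basic} with $m=\lceil a+1\rceil$ and the tail bound on $W$, we have $\P(\cP\le2t)\le Ct^a$ and $\P(\cP\le2t,\ Wt\le\delta)\le C\delta t^a$. Together these bounds give \eqref{eq:F} for small $t$, hence for all $t$, and then \eqref{eq:strong}.
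\end{proof}

Set $t_j=(j^{-1}\log^2j)^{1/a}$ and $w_j=1/(t_j\log^4j)$.

\begin{lemma}\label{lem:time}
Almost surely, for all large $j$, we have $T_j\le t_j$ and $W_j^a\le j\log^2j$. If in addition $j$ has infinitely many descendants in $\cT_\infty$, then $W_j\ge w_j$.
\end{lemma}
\begin{proof}
The time $T_j$ is at most the minimum of the i.i.d.\ copies of $\cP$ belonging to nodes $0,\dots,j$. So $\P(T_j>t_j)\le e^{-c\log^2j}$ by \eqref{eq:F}. Next, $\P(W_j^a>j\log^2j)\le C/(j\log^2j)$. By \eqref{eq:strong}, also $\P(S_j\le t_j,\ W_j\le w_j)\le C/(j\log^2j)$. Apply the Borel--Cantelli lemma, recalling that $S_j=T_j$ if $j$ has infinitely many descendants.
\end{proof}

\subsubsection{Finite sub-trees}

\begin{prop}\label{prop:side}
There are deterministic $M$ and $d_0$ such that almost surely, for all large $j$, one of the following holds in $\cT_\infty$.
\begin{enumerate}
\item[(i)] Every node $m>j^M$ descends from $j$.
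\item[(ii)] No node $m>j^M$ descends from $j$, and all descendants of $j$ lie within distance $d_0$ of $j$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $j\ge2$. Let $s_1<s_2<\cdots$ be the successive birth times of strict descendants of $j$. Let $s_1'<s_2'<\cdots$ be the successive birth times after $\tau_j$ in the process where $j$ has no children. Denote the limits by $s_\infty$ and $s_\infty'$, so that $\tau_\infty=\min(s_\infty,s_\infty')$.

Changing the first waiting time of $j$ translates all the $s_i$ and leaves the $s_i'$ unchanged. Given everything else, this waiting time has density at most $CW_j$. Hence
\[
\P(|s_i-s_{i'}'|\le x)\le Cx^\zeta\qquad\text{for all }1\le i,i'\le\infty.
\]
As in Lemma~\ref{lem:time}, both $\P(s_\infty-s_n\ge x)$ and $\P(s_\infty'-s_n'\ge x)$ are at most $e^{-cnx^a}$ for $x\le1$.

Take $x=j^{-2/\zeta}$, $n=\lceil jx^{-a}\rceil$ and $y=(jn)^{-2/\zeta}$. By the Borel--Cantelli lemma, for all large $j$,
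\[
|s_\infty-s_\infty'|>x>\max(s_\infty-s_n,\ s_\infty'-s_n'),\qquad\min_{i\le n}\min\big(|s_i-s_\infty'|,|s_i'-s_\infty|\big)>y.
\]
Suppose that $s_\infty'<s_\infty$. Then $\tau_\infty<s_n$, so every strict descendant $m$ of $j$ in $\cT_\infty$ is among the first $n$, and has $T_m>y$. By Lemma~\ref{lem:time}, $m\le y^{-2a}\le j^M$ for a suitable integer $M$. If instead $s_\infty<s_\infty'$, the same argument applies to the nodes $m>j$ that do not descend from $j$, and gives (i).

It remains to bound the distance in (ii). Fix $R\ge1$. Let $Q_d(t)$ be the expected number of individuals in generation $d$ that
\begin{itemize}
\item are born by time $t$, and before any of their ancestors has had infinitely many children; and
\item are reached from the root by always moving to one of the first $R$ children.
\end{itemize}
Then $Q_0=1$, and decomposing over the first generation gives
\[
Q_{d+1}(t)\le\sum_{i\le R}\E\big[\mathbf 1_{\{\cP_i\le t\}}Q_d(\min(t,\rho_i))\big].
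\]
By \eqref{eq:key} and induction, for $t\le1$,
\[
Q_d(t)\le C_dt^{d\zeta}\prod_{l=0}^{d-1}\sum_{i\le R}i^{-bl\zeta}\le C_d't^{d\zeta}R^{1+1/(b\zeta)},
\]
since at most $1+1/(b\zeta)$ of the sums are unbounded in $R$. The exponent of $R$ does not depend on $d$. With $R=j^M$, we can therefore choose $d_0$ such that $Q_{d_0}(t_j)\le Cj^{-2}$.

Suppose that $T_j\le t_j$ and that all descendants of $j$ in $\cT_\infty$ have labels at most $j^M$. Then any descendant at distance $d_0$ is an individual of the kind counted by $Q_{d_0}(t_j)$, in the process founded by $j$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\subsubsection{Growth along the infinite path}

We use \cite[Theorem 2.12]{IL} in the following form. \emph{Suppose that the process explodes almost surely, and that the waiting times are independent and exponential given the weight. Then almost surely $\cT_\infty$ has either exactly one star and no infinite path, or exactly one infinite path and no star.}

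Let $\kappa\le1$. By \eqref{eq:rholower} and \eqref{eq:F}, the probabilities of the events $\{S^i\le\rho_i/2\}$, given $(\rho_i)$, have an infinite sum almost surely. These events are conditionally independent, so $S<\cP$ almost surely. The same holds for the process founded by each node. Hence there is no star, and there is a unique infinite path $0=v_0<v_1<\cdots$.

Define $H(x)=x^{1-\kappa}$ if $\kappa<1$, and $H(x)=\log x$ if $\kappa=1$. Then $\sum_{i\le x}i^{-\kappa}\asymp H(x)$ for $x\ge2$.

\begin{prop}\label{prop:spine}
If $\kappa\le1$, then almost surely $\log H(v_{k+1})=\log v_k+O(\log\log v_k)$. If $\kappa>1$, there is almost surely no infinite path.
\end{prop}
\begin{proof}
Let $\kappa\le1$. Condition on $W=w$, with $w$ large, and let $2\le L\le w^{a/2}$. Define $I_\pm$ by $H(I_\pm)=w^aL^{\pm1}$, and put $x=L^{-1/(2a)}$ and $J=\lceil I_+(L/x)^{1/b}\rceil$. Consider the following events.
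\begin{enumerate}
\item[(E1)] $S^i>\rho_i$ for all $i\le I_-$.
\item[(E2)] $\rho_i>x/(wi^b)$ for all $i$, and $S^i\le x/(2wi^b)$ for some $i\le I_+$.
\item[(E3)] $\rho_J<x/(2wI_+^b)$.
\item[(E4)] $S^i>(JL)^{-1/a}$ for all $i\le J$.
\end{enumerate}
By \eqref{eq:F} and \eqref{eq:basic}, (E1) fails with probability at most $Cw^{-a}H(I_-)=C/L$. By \eqref{eq:rholower} and \eqref{eq:F}, (E2) fails with probability at most
\[
Cx+\exp\big(-cx^aw^{-a}H(I_+)\big)=Cx+e^{-c\sqrt L}.
\]
Each of (E3) and (E4) fails with probability at most $C/L$, by Markov's inequality and by \eqref{eq:F}, respectively. So all four hold except with probability $CL^{-\eta}$, where $\eta=\min(1,1/(2a))$.

Assume that they hold, and let $i$ be a child with $\cP_i+S^i=S$. Then $S^i\le\rho_i$, so $i>I_-$ by (E1). By (E2), $\cP-S\ge x/(2wI_+^b)$. Since $\rho_i\ge\cP-S$, (E3) gives $i<J$. With (E4) we conclude that
\begin{equation}\label{eq:child}
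i>I_-\qquad\text{and}\qquad S^i>(JL)^{-1/a}.
\end{equation}

Apply this to the process founded by $j$, on the event $\{W_j\ge w_j\}$, with $L=(\log j)^{(4a+4)/\eta}$. That event has probability at most $Cj^{-1}(\log j)^{4a+2}$. So the probability that it holds while one of (E1)--(E4) fails is summable in $j$.

By Lemma~\ref{lem:time}, for large $k$ the node $j=v_k$ has $W_j\ge w_j$, and its child $v_{k+1}$ satisfies \eqref{eq:child}. The same lemma gives $\log H(I_\pm)=\log j+O(\log\log j)$. The first inequality in \eqref{eq:child} yields $v_{k+1}>I_-$. The second, together with $S_{v_{k+1}}=T_{v_{k+1}}\le t_{v_{k+1}}$, yields
\[
v_{k+1}/\log^2v_{k+1}\le JL\le I_+(\log j)^C.
\]
If $\kappa<1$, this gives $v_{k+1}\le I_+(\log j)^C$. If $\kappa=1$, it gives $\log v_{k+1}\le2\log I_+$. The claim follows in both cases.

Now let $\kappa>1$. Given $W=w$, the probability that $S^i\le\rho_i$ for some $i$ is at most $Cw^{-a}\sum_ii^{-\kappa}\le Cw^{-a}$. A large node $j$ on an infinite path must have such a child, and must have $W_j\ge w_j$. Both happen with probability at most $Cw_j^{-2a}$, which is summable.
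\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:expl}}

\begin{proof}
If $\kappa>1$, there is no infinite path, so there is exactly one star. By K\H onig's lemma, only the star and its ancestors have infinitely many descendants. Thus all nodes $j\ge j_0$, for some finite $j_0$, satisfy Proposition~\ref{prop:side}(ii). Considering the first such node on any path from the root gives $\sup_nD_n\le j_0+d_0$.

Let $\kappa\le1$. By K\H onig's lemma, each node off the infinite path has finitely many descendants. All but finitely many of these nodes satisfy Proposition~\ref{prop:side}(ii), which proves Item 1.

If $\kappa<1$, Proposition~\ref{prop:spine} gives $(1-\kappa)\log v_{k+1}=\log v_k+O(\log\log v_k)$. So $\log v_k$ grows geometrically, and the errors in
\[
\log\log v_{k+1}=\log\log v_k+|\log(1-\kappa)|+O\Big(\frac{\log\log v_k}{\log v_k}\Big)
\]
are summable. Hence $\log\log v_k=k|\log(1-\kappa)|+O(1)$.

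If $\kappa=1$, then $\log v_k\sim\log\log v_{k+1}$. Apply Lemma~\ref{lem:iter} with $\Phi=\log$, $z_i=\log v_{k-i}$, $y_0=z_0$ and $I=k-k_0$, for a large fixed $k_0$. This gives $\log^*v_k=k+O(1)$.

In both cases, $k(n)=\max\{k:v_k\le n\}$ satisfies the formula in Item 2. Also $v_{k+1}\ge v_k^{1+c}$ for large $k$. So there is a fixed $l$ with $v_{k(n)-l}^M<\sqrt n$ for all large $n$. By Proposition~\ref{prop:side}(i), every $m\in[\sqrt n,n]$ descends from $v_{k(n)-l}$. No such $m$ descends from $v_{k(n)+1}>n$. By Item 1, $d(m,v_{k(n)})$ is therefore bounded uniformly in $m$ and $n$. This proves Items 2 and 3.
\end{proof}

\section{Proofs for applications of main results}\label{sec:appproofs}

\begin{proof}[Proof of Corollary~\ref{cor:BB}]
Here $g(w)=h(w)=w$. In the first case, for large $t$,
\[
c\,\P(W>1-1/t)\le\varphi(t)\le\P(W>1-t^{-1}\log^2t)+e^{-\log^2t},
\]
so $\Lambda(t)\sim\nu\log t$. In the second case, Laplace's method gives
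\[
\Lambda(t)\sim\min_{\eps>0}(c\,\eps^{-\nu}+\eps t)=c't^{\gamma_0},\qquad\gamma_0=\nu/(1+\nu).
\]
By concavity, $t\Lambda'(t)/\Lambda(t)\le2(1-\Lambda(t/2)/\Lambda(t))$. The right-hand side tends to $0$ in the first case, and to $2(1-2^{-\gamma_0})<1$ in the second. So Assumption~\ref{ass:cond} holds. Lemma~\ref{lem:iter}, with $\Phi=\log$ or $\Phi(x)=x^{\gamma_0}$, shows that $K_n$ differs from the stated expression by $O(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:add}]
Let $\Sigma_j=W_0+\dots+W_j$. We compare $\cT_\infty$ with the weighted recursive tree in which, given the weights, each $j$ independently chooses the parent $i<j$ with probability $W_i/\Sigma_{j-1}$.

In that tree, an ancestral line that enters $\{0,\dots,j\}$ does so at $j$ with probability $W_j/\Sigma_j$, whatever its past. So, given the weights, the nodes $j<n$ are ancestors of $n$ independently with these probabilities, as in \cite{MU}. For $j_1<\dots<j_l$, exchangeability gives
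\[
\E\Big[\prod_{i=1}^l\frac{W_{j_i}}{\Sigma_{j_i}}\Big]=\prod_{i=1}^l\frac1{j_i+1},
\]
because all factors but the first are symmetric in $W_0,\dots,W_{j_1}$. The depth $\widehat D_n$ of $n$ in that tree is thus a sum of independent Bernoulli variables with means $1,\frac12,\dots,\frac1n$. Hence $(\widehat D_n-\log n)/\sqrt{\log n}\xrightarrow{d}Z$.

Choose $\eta>0$ with $(p+\eta)(\alpha-1)<1$. Considering the largest weight shows that, almost surely, $\Sigma_{j-1}\ge(2j)^pj^\eta$ for all large $j$. When node $j$ arrives, the terms $(i+1)^p$ contribute at most $(2j)^p$ to the total fitness. Take i.i.d.\ uniform variables $\chi_j$ on $[0,1]$, independent of the weights and of the weighted recursive tree. We can then couple the trees so that each large $j$ with $\chi_j>j^{-\eta}$ has the same parent in both.

In the weighted recursive tree, the expected number of nodes $j\ge J$ on the ancestral line of $n$ with $\chi_j\le j^{-\eta}$ is at most $n^{-\eta}+\sum_{j\ge J}j^{-1-\eta}$. So, with probability tending to $1$ as $n\to\infty$ and then $J\to\infty$, the two lines agree until they fall below $J$. Thus $D_n-\widehat D_n$ is tight, and the result follows.
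\end{proof}

\end{document}
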